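\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\R}
\newcommand{\np}{\mathsf{NP}}
\newcommand{\poly}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\mhsf}{\textsc{Maximum Hidden Set}}
\newcommand{\mhs}{\textsc{MHS}}
\newcommand{\li}{\textsc{Local-Ineq}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Hiding in Simple Polygons is $\ER$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \mhsf\ (\mhs) problem, the input is a simple polygon $\poly$ and an integer $k$, and we must decide whether $\poly$ contains $k$ points no two of which see each other.
The problem has been known to be $\np$-hard since 1989 [Shermer], and it is the natural dual of the convex cover problem, which is $\ER$-complete [Abrahamsen, FOCS 2021].
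Recently, $\ER$-completeness was shown for a variant in which the polygon has holes and a corner blocks every sight line that touches it [Meijer, Miltzow, Ockenfels \& Stojakovi\'c, 2026].
With the ordinary notion of visibility the question remained open, with or without holes.

We prove that \mhs\ is $\ER$-complete for simple polygons and ordinary visibility.
It is therefore not in $\np$ unless $\np=\ER$.
Although a hidden set can always be perturbed to have rational coordinates, we also obtain polygons in which every rational maximum hidden set needs exponentially many bits.
\end{abstract}

\section{Introduction}

Two points $p,q$ of a closed polygon $\poly$ \emph{see} each other if the segment $pq$ is contained in $\poly$.
A \emph{hidden set} is a set of points of $\poly$ no two of which see each other.
Hidden sets are the independent sets of the visibility graph on all points of $\poly$, just as the guard sets of the art gallery problem are its dominating sets.
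They also give the standard lower bound for covering $\poly$ by convex pieces, since a convex piece contains at most one hidden point.

Shermer~\cite{Shermer} began the algorithmic study of hidden sets and proved that finding a largest one is $\np$-hard.
Eidenbenz~\cite{Eidenbenz} showed that the problem is $\mathsf{APX}$-hard in simple polygons.
Browne, Kasthurirangan, Mitchell, and Polishchuk~\cite{BKMP} gave constant-factor approximations for both hidden set and convex cover in simple polygons.
The exact complexity of the two companion problems is known: the art gallery problem is $\ER$-complete by Abrahamsen, Adamaszek, and Miltzow~\cite{AAM}, and convex cover is $\ER$-complete by Abrahamsen~\cite{Abr}.

The closest result for hidden sets is due to Meijer, Miltzow, Ockenfels, and Stojakovi\'c~\cite{MMOS}.
They prove $\ER$-completeness after changing the problem in two ways.
First, two points are declared not to see each other when the open segment between them contains a corner of $\poly$.
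Their proof needs this in order to confine points to line segments.
With ordinary visibility no such confinement is possible, because every small perturbation of a hidden set within $\poly$ is again a hidden set.
Second, their polygons have holes, which keep the gadgets apart.
They list both as shortcomings, the first as possibly the biggest, and they conjecture that their variant stays hard without holes.

In this paper we show that the original problem, with ordinary visibility and without holes, is $\ER$-complete.

\subsection{Existential theory of the reals}

The problem \textsc{Etr} is the following.

\medskip\noindent
\textbf{Instance:} A Boolean combination $\Phi$ of polynomial equations and inequalities with integer coefficients.

\noindent
\textbf{Question:} Does $\Phi$ have a real solution?
\medskip

The class $\ER$ contains the problems with a polynomial-time many-one reduction to \textsc{Etr}.
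We have $\np\subseteq\ER\subseteq\mathsf{PSPACE}$, where the second inclusion is due to Canny~\cite{Canny}.
The compendium~\cite{Compendium} surveys the complete problems.

\subsection{Results}

We define \mhsf\ (\mhs) as follows.

\medskip\noindent
\textbf{Instance:} A simple polygon $\poly$ with rational corners and a positive integer $k$.

\noindent
\textbf{Question:} Does $\poly$ have a hidden set of $k$ points?

\begin{theorem}\label{thm:main}
\mhsf\ is $\ER$-complete.
It remains so when a cover of $\poly$ by $k$ convex polygons is given with the input.
\end{theorem}

Membership is easy.
A triangulation of $\poly$ shows that we may assume $k$ to be less than the number of corners.
Two points fail to see each other exactly when some point between them lies in none of the triangles, and this is an existential condition.
The rest of the paper is about hardness.

Since hidden sets can be perturbed, there is always a maximum hidden set with rational coordinates.
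Our construction shows that it may be too long to serve as a certificate.

\begin{corollary}\label{cor:bits}
For every $n$ there is a simple polygon with $O(n)$ corners, whose coordinates have $O(\log n)$ bits, such that every rational maximum hidden set has a point that needs $\Omega(2^n)$ bits.
\end{corollary}

\subsection{Structure of the paper and basic techniques}

Section~\ref{sec:aux} introduces an intermediate problem, \li.
Section~\ref{sec:red} reduces it to \mhs, and Section~\ref{sec:concl} lists some remaining questions.

The reduction carries the main idea of~\cite{Abr} over to the dual problem.
There, mutually invisible corners assign each convex piece to its place, and the edges of the pieces act as \emph{levers} that turn about corners of the polygon.
Chains of levers pass one-sided inequalities between variables of infinitesimal range, and narrow doors let each gadget read only the intended variables.
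Here, a convex cover assigns each hidden point to its place, as it also does in~\cite{MMOS}, and the levers are the sight lines between hidden points.
Addition by three collinear pivots, and nonlinearity by composing central projections, go back to~\cite{AAM}.
Working in a small neighbourhood of the origin is as in Miltzow and Schmiermann~\cite{MS}.

Two obstacles require new ideas.
The first is that all our inequalities are strict.
In~\cite{Abr}, a cycle of inequalities forces equality, whereas a cycle of strict inequalities has no solution.
We therefore never copy a value exactly.
We reduce from a scale-invariant system of strict inequalities and compute only upper and lower bounds on its subexpressions.
Likewise, we never force a point onto a line.
We keep it on one side of the line and show that moving it onto the line can only help.

The second obstacle is the absence of holes.
Each of our gadgets has a single door, and it compares two points on the floor of a large room.
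One gadget pushes its two points apart and has an adjustable parameter.
The other pulls them together but distorts the value it transmits.
We show that three gadgets of the first kind, in series with one of the second, can enforce $x<M(y)$ for any increasing M\"obius map $M$ that fixes $0$.
This removes the distortion, and it also supplies the nonlinear constraints.

\section{Auxiliary problem: \li}\label{sec:aux}

Let $\MM$ be the group of maps
\[
x\longmapsto \frac{\gamma x}{1+\kappa x},\qquad \gamma>0,\ \kappa\in\R .
\]
These are the M\"obius maps that fix $0$ and are increasing there.
In the coordinate $z=1/x$ they are the affine maps with positive slope.
Put $g(x):=x/(1-x)$ and $h(x):=x/(2+x)$, and let $\MM_0:=\{\mathrm{id},g,g^{-1},h,h^{-1}\}$.
All five maps are increasing on $(-1,1)$.
Since $g(x)-g^{-1}(x)=2x^2/(1-x^2)$, we have
\begin{equation}\label{eq:square}
x^2=h\bigl(g(x)-g^{-1}(x)\bigr).
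\end{equation}

\begin{definition}
An \emph{inequality system} is a conjunction $\Psi$ of constraints of the forms
\[
x<y+z,\qquad y+z<x,\qquad x<M(y)\quad (M\in\MM_0),
\]
where $x,y,z$ are variables, not necessarily distinct.
A solution is \emph{small} if all its values have absolute value at most $\delta:=10^{-3}$.
\end{definition}

The problem \li\ is as follows.

\medskip\noindent
\textbf{Instance:} An inequality system $\Psi$, with the promise that if it has a small solution, then it has solutions arbitrarily close to the origin.

\noindent
\textbf{Question:} Does $\Psi$ have a small solution?
\medskip

A \emph{term} is built from variables by the operations $A+B$, $A-B$, and $M(A)$ for $M\in\{g,g^{-1},h\}$.
Its \emph{height} is the height of its expression tree.

\begin{lemma}\label{lem:terms}
Let $\Phi$ be a conjunction of inequalities $A<B$ between terms of height at most $6$.
We can compute an inequality system $\Psi$ of linear size, in the variables of $\Phi$ and some new ones, such that:
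\begin{enumerate}
\item every small solution of $\Psi$ restricts to a solution of $\Phi$;
\item if $\Phi$ has solutions arbitrarily close to the origin, then so does $\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a variable $x$, let $x^-$ and $x^+$ both denote $x$.
For every other subterm $F$, introduce variables $F^-,F^+$ and two constraints:
\[
\begin{array}{lll}
F=A+B: & F^-<A^-+B^-, & A^++B^+<F^+;\\[2pt]
F=A-B: & F^-+B^+<A^-, & A^+<F^++B^-;\\[2pt]
F=M(A): & F^-<M(A^-), & A^+<M^{-1}(F^+).
\end{array}
\]
For each inequality $A<B$ of $\Phi$, add the constraint $A^+<B^-$.

When the variables of $\Phi$ lie in $[-\delta,\delta]$, every subterm has absolute value at most $2^6\delta<1/10$.
In a small solution of $\Psi$ we thus stay where the maps are increasing, and induction gives $F^-\le F\le F^+$ for every subterm.
This proves the first claim.

For the second, take a solution of $\Phi$ close to the origin.
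For a subterm $F$ of height $j\geq 1$, set $F^\pm:=F\pm3^j\varepsilon$.
The maps $g,g^{-1},h$ are $2$-Lipschitz on $[-1/5,1/5]$, so all constraints hold when $\varepsilon>0$ is small enough.
\end{proof}

We start from the following classical result; see also~\cite{Matousek}.

\begin{theorem}[Mn\"ev~\cite{Mnev}, Shor~\cite{Shor}]
Given a sign $+$ or $-$ for each triple $i<j<l$ in $\{1,\dots,n\}$, it is $\ER$-complete to decide whether there are points $(x_i,y_i)\in\R^2$ such that
\[
(x_j-x_i)(y_l-y_i)-(x_l-x_i)(y_j-y_i)
\]
has the prescribed sign for every triple.
\end{theorem}

\begin{lemma}\label{lem:lihard}
\li\ is $\ER$-hard.
\end{lemma}

\begin{proof}
By~\eqref{eq:square} and $4AB=(A+B)^2-(A-B)^2$, each sign condition is a strict inequality between two terms of height $6$.
A point set with the prescribed signs can be scaled towards the origin.
Hence the system from Lemma~\ref{lem:terms} satisfies the promise, and it has a small solution if and only if the signs are realizable.
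\end{proof}

\section{Reduction from \li\ to \mhs}\label{sec:red}

This section proves the following theorem.

\begin{theorem}\label{thm:red}
Let $\Psi$ be an inequality system with $N$ variables and constraints in total.
In polynomial time we can compute a simple polygon $\poly$, with $O(N)$ corners and coordinates of $O(\log N)$ bits, and $k$ convex polygons whose union is $\poly$, such that:
\begin{enumerate}
\item If $\Psi$ has solutions arbitrarily close to the origin, then $\poly$ has a hidden set of $k$ points.
\item Every hidden set of $k$ points specifies a small solution of $\Psi$. The value of each variable is an affine function of one of the points, with rational coefficients of $O(\log N)$ bits.
\end{enumerate}
\end{theorem}

\subsection{Basic tools}

\subsubsection{Pieces, cells, and sentinels}

We call the $k$ convex polygons the \emph{pieces}.
Some pieces are \emph{cells}.
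A cell is attached to a larger piece along one side, its \emph{mouth}, and its other sides are edges of $\poly$.
The cells are pairwise disjoint.

Each cell belongs to a \emph{marked point}, which we think of as movable and which has a \emph{home} in the cell.
We use the same letter $m$ for a marked point and its home, and we write $m^*$ for its position in a given \emph{placement}.
For each piece that is not a cell, we specify one fixed point in it, its \emph{sentinel}.
The intended hidden sets consist of the sentinels and the marked points.

\begin{observation}\label{obs:count}
A hidden set has at most $k$ points.
If it has $k$ points, then each piece contains exactly one of them, and different pieces contain different points.
\end{observation}

A segment in $\poly$ can leave a cell only through the mouth.
This gives our main way of hiding points.

\begin{observation}\label{obs:wall}
Let $m^*$ lie in a cell but not on its mouth.
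Then $m^*$ sees no point outside the cell that lies on or behind the line through the mouth.
\end{observation}

\subsubsection{Infinitesimal range}

The construction depends on a parameter $\eta>0$.
The coordinates of all its points are rational functions of $\eta$ that are also defined at $\eta=0$.
Until Section~\ref{sec:putting}, all statements are meant for a fixed $\Psi$ and sufficiently small $\eta$, and the constants in $O(\cdot)$ may depend on $\Psi$.
We then show that $\eta=N^{-c}$ is small enough, for an absolute constant $c$.
A position is \emph{near} its home if their distance is at most $\sqrt\eta$.

\subsubsection*{}\vspace{-2em}
\subsubsection{Niches and tracks}

Most cells are \emph{niches}.
A marked point with a niche is assigned to a \emph{wall}, that is, a side of a larger piece.
It is \emph{deep}, \emph{loose}, or \emph{shallow}, and accordingly its home lies at distance $\eta$, $\eta/2$, or $0$ behind the wall.
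Its \emph{track} is the line through the home parallel to the wall.

The niche is a trapezoid behind the wall, symmetric about the normal through the home.
Its mouth lies on the wall and has length $4B\eta$.
Its back is parallel to the wall at distance $\eta$ and has length $2B\eta$.
Here $B$ is a large integer, chosen in Section~\ref{sec:vis}.
From any point of the niche, a ray with slope at most $B$ relative to the inward normal of the wall leaves through the mouth.

The track of a deep point contains the back of its niche, and the track of a shallow point contains the mouth.
So the niches of the two kinds lie on opposite sides of their tracks.

\subsubsection{Lever mechanism}

A \emph{lever} consists of two marked points and a corner $r$ of $\poly$, the \emph{pivot}, which lies on the segment between their homes.
One side of this segment is the \emph{dark side}; it is the side on which the exterior of $\poly$ lies at $r$.
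In a placement near the homes, the lever is \emph{blocked} if the segment between the two positions passes $r$ strictly on the dark side.
If one of the two points is held fixed, the other must then lie in an open half-plane bounded by the line through the fixed point and $r$.

Every marked point that is not loose will have a \emph{pressing direction}.
This is a vector that crosses the track away from the side containing the cell, and that at $\eta=0$ points strictly into the dark side of every lever of the point.

For a point with two levers, consider the angle at its home between the two sight lines.
If both dark sides lie outside the angle, then the reverse of any direction inside the angle points into both.
This is a pressing direction if the point is deep.
If both dark sides lie inside the angle, then any direction inside the angle points into both.
This is a pressing direction if the point is shallow.

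\begin{lemma}\label{lem:press}
Suppose that each marked point lies in its cell within distance $O(\eta)$ of its home, and that all levers are blocked.
Move each point that is not loose along its pressing direction until it reaches its track.
Then all points are near their homes and all levers are still blocked.
\end{lemma}

\begin{proof}
Each point moves a distance $O(\eta)$.
Move the points one at a time.
The moving point must stay in one open half-plane for each of its levers.
As $\eta\to0$, these half-planes converge to the dark sides, so the pressing direction points into all of them.
\end{proof}

\subsection{High-level description of $\poly$}\label{sec:high}

The polygon consists of a tall rectangle, the \emph{room}, with niches in its floor and narrow \emph{doors} in its top side.
Behind each door is a gadget.
The marked points in the floor are called \emph{floor points}.

There is a \emph{variable point} for each variable of $\Psi$ and a \emph{sum point} for each addition constraint.
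These are the \emph{main} floor points, and they are joined by directed \emph{wires}:
\begin{itemize}
\item A constraint $x<M(y)$ has one wire, $x\to y$.
\item A constraint $x<y+z$ with sum point $o$ has the three wires $o\to y$, $x\to o$, $o\to z$.
\item A constraint $y+z<x$ with sum point $o$ has the three wires $y\to o$, $o\to x$, $z\to o$.
\end{itemize}
Each wire is subdivided by three further floor points, its \emph{relays}, into four directed \emph{links}.
Each link has its own door and gadget.

\subsection{Detailed construction of the room}

Let $\ell$ be the number of links.
The main points get the abscissae $-1,-2,\dots$, and the relays get the abscissae $\ell+1,\ell+2,\dots$, increasing along each wire.
The first three links of a wire thus run from left to right, and we call them \emph{forward}.
The fourth runs from right to left, and we call it \emph{backward}.

Let $X$ be one more than the largest absolute value of these abscissae, and put
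\[
K:=100X,\qquad \rho:=\frac1{100K}.
\]
The room is $[-X,X]\times[-K,0]$.
It is one piece, with sentinel $(0,-K)$.
The doors are the segments $[d-\rho,d+\rho]\times\{0\}$ for $d=1,\dots,\ell$.
The endpoints of a door are its left and right \emph{jamb}.

A link meets at most one main point, so we can order the doors at each main point independently.
At a variable point, the doors of the outgoing links come to the left of the doors of the incoming links.
At a sum point, the three doors appear from left to right in the order in which the wires are listed in Section~\ref{sec:high}.

The gadget of a link $u\to v$ contains two marked points $p$ and $q$, its \emph{readers}.
The pair $(u,p)$ is a lever about the left jamb, with the dark side to the left.
The pair $(v,q)$ is a lever about the right jamb, with the dark side to the right.

Variable points are deep.
To find a pressing direction, take a point of the line $y=0$ that has the outgoing doors to its left and the incoming doors to its right, and move directly away from it.
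A relay is deep if its outgoing door is to the left of its incoming door, since both dark sides then lie outside the angle between its sight lines.
Otherwise both lie inside, and the relay is shallow.
Sum points are loose.

Let $u$ be a floor point with home $(i,y_u)$, and let $r$ be a jamb.
The line through $r$ and $u^*$ meets the track of $u$ in a point $(i+\xi,y_u)$, and we call $\xi$ the \emph{signal} of $u$ at $r$.
If $u^*$ is on its track, then the signal is the displacement of $u^*$ from its home, for every $r$.
For a link $u\to v$, let $\xi_u$ be the signal of $u$ at the left jamb and $\xi_v$ the signal of $v$ at the right jamb.
Whether the levers of the link are blocked depends on $u^*$ and $v^*$ only through these signals.

\begin{definition}\label{def:enforce}
A link $u\to v$ \emph{enforces} a map $J\in\MM$ if the following hold.
\begin{enumerate}
\item Suppose that $u$, $v$, and the marked points of the gadget are near their homes, the latter on their tracks. If all levers of the link are blocked, then $\xi_u<J(\xi_v)$.
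\item Suppose that $\xi_u<J(\xi_v)$ and that both signals are sufficiently close to $0$. Then the marked points of the gadget can be placed on their tracks, within distance $O(|\xi_u|+|\xi_v|)$ of their homes, so that all levers of the link are blocked.
\end{enumerate}
\end{definition}

\subsection{The forward gadget}

Consider a forward link $u\to v$ whose door is centered at $(d,0)$.
The main piece of the gadget is a trapezoid.
Its bottom side is the door, and its top side lies on $y=1$.
Its left side lies on the line through $(X,-K)$ and the left jamb.
Its right side lies on the line through $(-X,-K)$ and the right jamb.
The door acts as a pinhole that projects the floor, reversed, onto the top side.

The readers have niches in the top side.
The home of $p$ lies on the line through $u$ and the left jamb, and the home of $q$ lies on the line through $v$ and the right jamb.
At $\eta=0$, both homes are interior to the top side.
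The reader $p$ is to the right of $q$, at distance at least $1/K-2\rho(1+1/K)>0$.

The gadget is \emph{right-handed} for the first and third link of a wire and \emph{left-handed} for the second.
Its \emph{active side} is the right or the left side of the trapezoid, respectively.
The top endpoint of the active side is the sentinel of the trapezoid.

A third marked point $w$, the \emph{strut}, has its home outside the trapezoid, at height $1/2$ and at horizontal distance $1/10$ from the active side.
The segments $wp$ and $wq$ cross the active side in points $a$ and $b$, at heights strictly between $1/2$ and $1$.
We call $ab$ the \emph{window}.

Choose affine coordinates $(\hat x,\hat y)$ in which $b=(0,0)$, $a=(0,1)$, and $w=(1,0)$.
For a parameter $\lambda>0$, the track of $w$ is the line
\[
\tau:\quad \hat x+(1-\lambda)\hat y=1 .
\]
It passes through $w$, and $a$ and $b$ lie strictly on one side of it.
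The cell of $w$ is the \emph{pocket}: the convex quadrilateral whose corners are $a$, $b$, and the two points of $\tau$ with $\hat y=\pm\eta$.
Its mouth is the window.
We will choose $\lambda$ as a function of $\eta$ with a positive limit, so the pocket lies within distance $O(\eta)$ of the triangle $awb$.

The pairs $(p,w)$ and $(q,w)$ are levers about $a$ and $b$, and their dark sides face away from the window.
The strut sees the part of the top side between the readers.
These levers therefore push $p$ to the right and $q$ to the left, whereas the door pushes $p$ to the left and $q$ to the right.

In a right-handed gadget, the readers see the window to the right of the door.
Both dark sides at $p$ then lie outside the angle between its sight lines, and both dark sides at $q$ lie inside.
We make $p$ deep and $q$ shallow.
In a left-handed gadget the situation is reversed, and we make $p$ shallow and $q$ deep.
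For the strut, the reverse of any direction inside the angle $awb$ is a pressing direction.

\begin{lemma}\label{lem:forward}
There are numbers $\pi,\pi'$, independent of $\lambda$, such that the link enforces the map $J\in\MM$ given by
\[
\frac1{J(\xi)}-\frac1{\pi'}=\mu\left(\frac1\xi-\frac1\pi\right),
\]
where $\mu>0$ is inversely proportional to $\lambda$.
Both $\pi$ and $\pi'$ are negative for a right-handed gadget and positive for a left-handed one.
The numbers $\pi$, $\pi'$, and $\lambda\mu$ are rational functions of $\eta$ with finite nonzero values at $\eta=0$.
\end{lemma}

\begin{proof}
Describe points on the tracks of the readers by their displacement to the right, and let $t_p,t_q$ be the displacements of $p^*,q^*$.
Let $\varphi$ be the central projection through the left jamb from the track of $p$ to the track of $u$.
Let $\psi$ be the projection through the right jamb from the track of $q$ to the track of $v$.
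All four tracks are horizontal, so $\varphi$ and $\psi$ are decreasing linear maps.

For $w^*\in\tau$, let the lines $w^*a$ and $w^*b$ meet the tracks of $p$ and $q$ at displacements $\alpha$ and $\beta$.
The four levers are blocked exactly when
\begin{equation}\label{eq:chain}
\xi_u<\varphi(t_p),\qquad \alpha<t_p,\qquad t_q<\beta,\qquad \psi(t_q)<\xi_v .
\end{equation}

In the coordinates $(\hat x,\hat y)$, the lines $w^*a$ and $w^*b$ have slopes $\sigma_a=(\hat y-1)/\hat x$ and $\sigma_b=\hat y/\hat x$.
The equation of $\tau$ says that
\[
\sigma_a+1=\lambda\sigma_b .
\]
Since $\alpha$ and $\beta$ are M\"obius functions of these slopes, we get $\alpha=S(\beta)$ for a M\"obius map $S$ with $S(0)=0$, and $S'(0)$ is proportional to $\lambda$.
As $\lambda>0$, the two lines turn in the same sense when $w^*$ moves along $\tau$.
Both tracks lie above both pivots, so $S'(0)>0$.

Put $J:=\varphi\circ S\circ\psi^{-1}\in\MM$.
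From~\eqref{eq:chain} we get $\beta>t_q>\psi^{-1}(\xi_v)$, hence $t_p>S(\psi^{-1}(\xi_v))$, and hence $\xi_u<J(\xi_v)$.
Conversely, suppose that $\xi_u<J(\xi_v)$.
Choosing $t_q$ slightly larger than $\psi^{-1}(\xi_v)$, then $\beta$ slightly larger than $t_q$, and then $t_p$ slightly larger than $S(\beta)$ satisfies~\eqref{eq:chain}.
So the link enforces $J$.

For every $\lambda$, infinite $\sigma_b$ corresponds to infinite $\sigma_a$, and both describe the line through the active side.
Let this line meet the tracks of $q$ and $p$ at displacements $\beta_0$ and $\alpha_0$, and put $\pi:=\psi(\beta_0)$ and $\pi':=\varphi(\alpha_0)$.
Then $J(\pi)=\pi'$, which gives the stated formula with $\mu=1/J'(0)$.

At $\eta=0$, both intersection points are the top endpoint of the active side.
For a right-handed gadget, this point projects through either jamb to an abscissa at most $-X$, so $\pi,\pi'<0$.
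For a left-handed gadget it projects to an abscissa at least $X$, so $\pi,\pi'>0$.
\end{proof}

\subsection{The backward gadget}

Consider a backward link $u\to v$ whose door is centered at $(d,0)$.
Let $U\geq d+1$ and $V\le-1$ be the abscissae of $u$ and $v$.
The line through $(U,-K)$ and the left jamb meets $y=1$ at an abscissa $x_1<d-\rho$.
The line through $(V,-K)$ and the right jamb meets $y=1$ at an abscissa $x_2>d+\rho$.
The gadget has vertical walls on the lines $x=x_1$ and $x=x_2$.

Both readers are deep.
The home of $p$ lies on $x=x_1-\eta$, on the line through $u$ and the left jamb.
The home of $q$ lies on $x=x_2+\eta$, on the line through $v$ and the right jamb.
Let $s$ be the point of the segment $pq$ with abscissa $d$.

Let $c_1$ be the point on $x=x_1$ that is collinear with the left jamb and $(U-\frac12,-K)$.
Let $c_2$ be the point on $x=x_2$ that is collinear with the right jamb and $(V+\frac12,-K)$.
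Both have heights strictly between $1$ and $2$.
Apart from the two niches, the gadget is the M-shaped heptagon with corners
\[
(d-\rho,0),\quad (x_1,\tfrac12),\quad c_1,\quad s,\quad c_2,\quad (x_2,\tfrac12),\quad (d+\rho,0).
\]
The line $x=d$ cuts it into two convex pieces, with sentinels $c_1$ and $c_2$.

The pair $(p,q)$ is a lever about the reflex corner $s$, with the dark side above.
At each reader, both dark sides lie outside the angle between the sight lines, so both readers have pressing directions.

\begin{lemma}\label{lem:backward}
The link enforces a map $J\in\MM$ whose coefficients are rational functions of $\eta$ and which converges to a map in $\MM$ as $\eta\to0$.
\end{lemma}

\begin{proof}
Let $t_p,t_q$ be the upward displacements of the readers on their vertical tracks.
Define the projections $\varphi$ and $\psi$ through the jambs as in the previous proof.
They are M\"obius maps that fix $0$.
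Raising a reader makes its line through the jamb steeper, so $\varphi$ is decreasing at $0$ and $\psi$ is increasing at $0$.
The projection $\chi$ through $s$ from the track of $q$ to the track of $p$ is linear and decreasing.
The three levers are blocked exactly when
\[
\xi_u<\varphi(t_p),\qquad \chi(t_q)<t_p,\qquad \psi(t_q)<\xi_v .
\]
These inequalities imply $\xi_u<J(\xi_v)$ for $J:=\varphi\circ\chi\circ\psi^{-1}\in\MM$.
For the converse, choose $t_q$ slightly smaller than $\psi^{-1}(\xi_v)$ and $t_p$ slightly larger than $\chi(t_q)$.
None of the three projections degenerates at $\eta=0$.
\end{proof}

\subsection{Adjusting the wires}

Let the four links of a wire enforce $J_1,\dots,J_4$.
If the relays are on their tracks, the wire gives a chain of inequalities
\[
\xi_0<J_1(\xi_1),\qquad \xi_1<J_2(\xi_2),\qquad \xi_2<J_3(\xi_3),\qquad \xi_3<J_4(\xi_4),
\]
where $\xi_0$ and $\xi_4$ are the signals at its tail and head.
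Put $M:=J_1\circ J_2\circ J_3\circ J_4$.
For signals close to $0$, the chain implies $\xi_0<M(\xi_4)$.
Conversely, if $\xi_0<M(\xi_4)$, then we satisfy the chain by choosing $\xi_3,\xi_2,\xi_1$ in turn slightly below their upper bounds.
We say that the wire \emph{enforces} $M$.

\begin{lemma}\label{lem:wire}
For any $M\in\MM$ with rational coefficients, the parameters $\lambda$ of the three forward gadgets can be chosen so that the wire enforces $M$.
They are rational functions of $\eta$ with positive values at $\eta=0$.
\end{lemma}

\begin{proof}
We work in the coordinate $z=1/\xi$.
The map $M\circ J_4^{-1}$ has the form $z\mapsto \nu z+t$ with $\nu>0$.
By Lemma~\ref{lem:forward}, the map $J_i$ for $i\le3$ is $z\mapsto\mu_i(z-1/\pi_i)+1/\pi_i'$, where we may choose $\mu_i>0$ freely.
Hence $J_1\circ J_2\circ J_3$ is
\[
z\longmapsto \mu_1\mu_2\mu_3\Bigl(z-\frac1{\pi_3}\Bigr)+\mu_1e_1-\mu_1\mu_2e_2+\frac1{\pi_1'},
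\qquad\text{where}\quad
e_1:=\frac1{\pi_2'}-\frac1{\pi_1},\quad e_2:=\frac1{\pi_2}-\frac1{\pi_3'} .
\]
The second gadget is left-handed and the other two are right-handed, so $e_1,e_2>0$, also at $\eta=0$.
Put $T:=t+\nu/\pi_3-1/\pi_1'$, and define $\mu_1,\mu_2,\mu_3$ by
\[
\mu_1=\frac{T^2+T+1}{e_1},\qquad \mu_1\mu_2=\frac{T^2+1}{e_2},\qquad \mu_1\mu_2\mu_3=\nu .
\]
All three are positive, and $\mu_1e_1-\mu_1\mu_2e_2=T$.
Therefore $J_1\circ J_2\circ J_3=M\circ J_4^{-1}$.
\end{proof}

We adjust the wire of a constraint $x<M(y)$ so that it enforces $M$.

\subsection{The addition constraints}\label{sec:add}

Let $o$ be a sum point with home $(i,y_o)$ and position $(x^*,y^*)$.
Its signal at a jamb $(r,0)$ is
\[
r+(x^*-r)\,\frac{y_o}{y^*}-i ,
\]
which is an affine function of $r$.
Let $r_1<r_2<r_3$ be the abscissae of its three pivots, and let $\zeta_1,\zeta_2,\zeta_3$ be its signals there.
With $\theta:=(r_3-r_2)/(r_3-r_1)\in(0,1)$, we get
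\[
\zeta_2=\theta\zeta_1+(1-\theta)\zeta_3 .
\]
Every pair $(\zeta_1,\zeta_3)$ close to $(0,0)$ is attained by a position close to the home, namely the intersection of the two corresponding lines.

For a constraint $x<y+z$, we adjust the three wires so that they enforce
\[
\zeta_1<\frac y\theta,\qquad x<\zeta_2,\qquad \zeta_3<\frac z{1-\theta}.
\]
These inequalities imply $x<y+z$.
Conversely, if $x<y+z$, they hold when $\zeta_1$ and $\zeta_3$ are slightly below their upper bounds.

For a constraint $y+z<x$, the wires enforce
\[
y<\theta\zeta_1,\qquad \zeta_2<x,\qquad z<(1-\theta)\zeta_3,
\]
and the same argument applies with $\zeta_1$ and $\zeta_3$ slightly above their lower bounds.

\subsection{Describing visibilities in $\poly$}\label{sec:vis}

It remains to fix $B$.
At $\eta=0$, consider all segments from a floor point to a door, from a reader to its door or its window, and between the two readers of a backward gadget.
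None of them is parallel to the wall at which it starts.
Let $B$ be the least integer that exceeds all their slopes relative to the normals of these walls.

Let $\poly$ be the union of all the pieces.
The gadget at the door $d$ lies in the strip $|x-d|<1/4$, and it meets the line $y=0$ only in its door.
The gadgets are thus pairwise disjoint.
Each gadget and each cell is attached along a single segment, so $\poly$ is a simple polygon.

The next two lemmas show that the levers capture all relevant visibilities.

\begin{lemma}\label{lem:sound}
Suppose that every marked point is placed in its cell and that no two of them see each other.
Then each is within distance $O(\eta)$ of its home, and all levers are blocked.
\end{lemma}

\begin{proof}
Niches have diameter $O(\eta)$, so the distance bound holds for all points except perhaps the struts.

Suppose that a lever about a jamb is not blocked.
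Its segment crosses $y=0$ within distance $O(\eta)$ of the jamb and not on the dark side, so it passes through the door.
By the choice of $B$, it leaves both niches through their mouths.
It therefore consists of four parts, which lie in a niche, the room, a convex piece of the gadget, and a niche.
The two points then see each other, a contradiction.
Similarly, if the lever about $s$ in a backward gadget is not blocked, its segment lies in the two niches and the two halves of the heptagon.

Now consider a strut.
If the segment $w^*p^*$ met the window, it would lie in the pocket, the trapezoid, and the niche of $p$.
Hence $w^*$ is outside the closed cone with apex $p^*$ spanned by the window.
The points $a$ and $w$ lie strictly on the same side of the line $pb$, so the whole pocket lies in the closed half-plane bounded by $p^*b$ that contains $a$.
It follows that $w^*$ is strictly on the dark side of the line $p^*a$, and the lever $(p,w)$ is blocked.
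The pocket is within distance $O(\eta)$ of the triangle $awb$, so $w^*$ is also within distance $O(\eta)$ of the line $aw$.
In the same way, $(q,w)$ is blocked and $w^*$ is within distance $O(\eta)$ of the line $bw$.
Therefore $w^*$ is within distance $O(\eta)$ of $w$.
\end{proof}

\begin{lemma}\label{lem:complete}
Suppose that every marked point is placed near its home, in its cell but not on the mouth, and that all levers are blocked.
Then the marked points and the sentinels form a hidden set of $k$ points.
\end{lemma}

\begin{proof}
The two points of a blocked lever do not see each other, since their segment misses the door, misses the window, or passes above $s$.
We go through the remaining pairs.

\emph{Both points are on or below the floor.}
Observation~\ref{obs:wall} applies.

\emph{The points are in different gadgets.}
Their segment lies in $y>0$, where different gadgets form different components of $\poly$.

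\emph{One point is in a gadget and the other is on or below the floor.}
A segment from a strut through its window goes upwards, so a strut sees no such point.
Every other point in a gadget has height at least $9/10$.
The lines from it through the door meet the line $y=-K$ in an interval of length at most $2\rho(1+10K/9)<1/20$.
For a reader, this interval has an endpoint close to the reader's own floor point.
For the sentinel of a forward gadget it contains $-X$ or $X$.
For $c_1$ it contains $U-\frac12$, and for $c_2$ it contains $V+\frac12$.
The floor points and the sentinel of the room have distinct integer abscissae in $[-X+1,X-1]$.
So the only candidates for visibility are a reader and its own floor point, and these form a lever.

\emph{Both points are in the same forward gadget.}
Observation~\ref{obs:wall} applies to the two readers.
It also applies to the sentinel and each of $p,q,w$, because the sentinel lies on both the top side and the active side.

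\emph{Both points are in the same backward gadget.}
Observation~\ref{obs:wall} applies to $(p,c_1)$ and $(q,c_2)$.
The segments $c_1c_2$, $c_1q^*$, and $p^*c_2$ pass strictly above $s$ and hence leave $\poly$.
\end{proof}

\subsection{Putting it all together}\label{sec:putting}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Suppose that $\poly$ has a hidden set of $k$ points.
By Observation~\ref{obs:count}, it contains a placement of the marked points in their cells.
By Lemmas~\ref{lem:sound} and~\ref{lem:press}, we can press all points except the sum points onto their tracks, keeping all levers blocked.
Give each variable the displacement of its variable point as its value.
This value is an affine function of the point before pressing, and its absolute value is at most $\sqrt\eta\le\delta$.
Every wire enforces its map, so by Lemma~\ref{lem:wire} and Section~\ref{sec:add} all constraints of $\Psi$ hold.

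Conversely, fix $\eta$ and take a solution of $\Psi$ that is very close to the origin.
Place the variable points on their tracks according to this solution.
Then place the sum points as in Section~\ref{sec:add}, the relays as described before Lemma~\ref{lem:wire}, and the points of the gadgets as in Definition~\ref{def:enforce}.
All levers are now blocked, and all points are as close to their homes as we wish.
The deep points and the struts lie on the backs of their cells, and the loose points lie in the interiors of theirs.
The shallow points lie on the mouths of their niches.
Being blocked is an open condition, so we can move them slightly into their niches.
Lemma~\ref{lem:complete} then gives a hidden set of $k$ points.

Finally, we choose $\eta$.
We have required it to be small for statements of finitely many kinds, each about a bounded number of pieces, marked points, or links.
Each object in such a statement is obtained by a bounded number of arithmetic operations from $\eta$ and rational parameters of $O(\log N)$ bits.
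The same is true of $B$, up to rounding, and of suitable pressing directions.
Wherever a bound $O(\eta)$ was used, we needed only that certain positions are near their homes or that certain strict inequalities hold.
Each requirement is therefore a first-order formula over the reals, in $\eta$ and the parameters, taken from a fixed finite list.

By quantifier elimination~\cite{BPR}, the truth of such a formula depends only on the signs of a fixed finite set of polynomials.
After the parameters are substituted, these are polynomials in $\eta$ of bounded degree with coefficients of $O(\log N)$ bits.
Those that do not vanish identically have no root in $(0,N^{-c}]$, for an absolute integer constant $c$; here we may assume $N\ge2$.
Each requirement holds for all sufficiently small $\eta>0$, so it holds for $\eta:=N^{-c}$.
With this choice all coordinates have $O(\log N)$ bits, and $\poly$ is computed in polynomial time.
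\end{proof}

Lemma~\ref{lem:lihard} and Theorem~\ref{thm:red} together prove Theorem~\ref{thm:main}.
We can now also prove the corollary.

\begin{proof}[Proof of Corollary~\ref{cor:bits}]
Let $\Phi$ consist of the inequalities $x_i<x_i+x_i$ for $0\le i\le n$ and $x_{i+1}<x_i^2$ for $0\le i<n$, with the squares written as in~\eqref{eq:square}.
It has solutions arbitrarily close to the origin.
Apply Lemma~\ref{lem:terms} and then Theorem~\ref{thm:red}.
The resulting polygon has $O(n)$ corners, and its maximum hidden sets have $k$ points.
Each of them specifies a solution of $\Phi$ with $0<x_0\le\delta$, and hence with $0<x_n<2^{-2^n}$.
If the point that determines $x_n$ is rational with $L$ bits, then $x_n$ is a positive rational with $O(L+\log n)$ bits.
Thus $L=\Omega(2^n)$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:main} also holds when the hidden points must lie in the interior of $\poly$, since any hidden set can be perturbed into the interior.
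We do not know what happens when they must lie on the boundary.
Our sum points and shallow points need the interior.

The construction uses many collinear corners, both in the floor and at the doors, and we do not know whether the problem stays $\ER$-hard for polygons in general position.
The proof also does not apply to the modified visibility of~\cite{MMOS}.
There, two points of a convex piece need not see each other, and a lever whose segment passes exactly through its pivot is blocked.
The conjecture of~\cite{MMOS} for that variant therefore remains open.

\end{document}
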